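\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\T}{\mathsf{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\p}{\bullet}
\newcommand{\Comp}{\mathit{Comp}}
\newcommand{\SComp}{\mathit{SComp}}
\newcommand{\lead}{\operatorname{in}}

\title{Noetherian operads from monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Giraudo's functor $\T$ turns a monoid $M$ into an operad of words, and each
quotient of $M$ into a quotient of $\T M$. We study all the quotients of
$\T M$. For every monoid $M$, we prove that the non-symmetric operad $\T M$
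satisfies the ascending chain condition on right congruences if and only if
$M$ does and the right ideals of $M$ form a chain. We also settle the
two-sided problem for right stable monoids, which include commutative
monoids, finite monoids, and groups. In particular, every quotient of $\T\N$
is finitely presented, and has a rational Hilbert series when it is finite in
arity one. For finite $M$, either all quotients of $\T M$ have these two
properties, or their Hilbert series take continuum many values.

\medskip
\noindent\textbf{R\'esum\'e.}
Nous \'etudions tous les quotients de l'op\'erade $\T M$ que Giraudo associe
\`a un mono\"ide $M$. Cette op\'erade non sym\'etrique est noeth\'erienne \`a
droite si et seulement si $M$ l'est et si ses id\'eaux \`a droite forment une
cha\^ine. Nous r\'esolvons aussi le probl\`eme bilat\`ere pour les mono\"ides
stables \`a droite. En particulier, tout quotient de $\T\N$ est de
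pr\'esentation finie.
\end{abstract}

\section{Introduction}

Operads describe operations with several inputs and one output, together with
the ways of plugging them into one another. Many combinatorial families carry
such a structure, and a large supply of examples comes from a construction
$\T$ due to Giraudo~\cite{Gir12,Gir15}. The elements of $\T M$ are the
nonempty words on a monoid $M$. To compose $y$ into $x$ at position $i$, one
replaces the letter $x_i$ by a copy of $y$ whose letters are multiplied on the
left by $x_i$. The main theorem of~\cite{Gir12} states that $\T$ is a functor
preserving injections and surjections. Operads of trees, paths, and
compositions then appear as suboperads or quotients of $\T\N$.
\smallskip

That theorem provides one quotient of $\T M$ for each quotient of $M$. There
are many others: one can, for instance, identify two words of the same length
when their first $k$ letters agree. Later work gives presentations of
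individual examples~\cite{Gir15}, extends $\T$ to categories and
operads~\cite{Ceb20}, and derives monomial orders from it~\cite{Dot19}. To our
knowledge, none of it controls arbitrary quotients. The closest results
concern ideals stable under permutations~\cite{Coh67,AH07} and representations
of categories of injections or surjections labelled by a
group~\cite{SS17,SS19}. In those settings, new letters can be inserted
anywhere in a word. This is impossible in the non-symmetric operad $\T M$, and
we shall see that the answer changes.
\smallskip

In this paper, we determine when $\T$ preserves noetherianity. Our main
result, Theorem~\ref{thm:main}, has two parts. First, \emph{for an arbitrary
monoid $M$, the non-symmetric operad $\T M$ satisfies the ascending chain
condition on right congruences if and only if $M$ does and its right ideals
are totally ordered by inclusion}. Second, a similar equivalence holds for
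two-sided congruences whenever $M$ is right stable. Consequently, all
quotients of $\T\N$ are finitely presented, whereas $\T(\N^2)$ has continuum
many congruences. We also obtain linear and symmetric versions for several
classes of monoids, and prove the rationality of the Hilbert series of the
quotients. Rationality is not a formal consequence of finite presentation,
since a finitely presented non-symmetric operad can have a non-holonomic
series~\cite{QXZZ20}.
\smallskip

The proof compares leading words by means of a well-quasi-order, as
in~\cite{Coh67,AH07,SS17}. It uses lexicographic orders, as in~\cite{Dot19},
and a gap condition in the style of Friedman, Gordeev, and
K\v{r}\'i\v{z}~\cite{Gor89,Kri89}. A chain condition of a similar flavour
occurs in Kunc's work on well-quasi-orders defined by finite
semigroups~\cite{Kun05}. Two further steps remove the need for a monomial
order on $M$: a structure result on the chain of right ideals
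(Proposition~\ref{prop:scale}), and a Goursat-type argument for words that the
order cannot separate (Lemma~\ref{lem:invariants}).
\smallskip

Section~\ref{sec:prelim} collects what we need about monoids, operads, and
well-quasi-orders. Section~\ref{sec:chain} proves the necessity and then the
sufficiency of our conditions. Section~\ref{sec:examples} treats linear
quotients, Hilbert series, and the usual classes of monoids. It ends with the
cases that we leave open.

\section{Preliminaries and notations}\label{sec:prelim}

\subsection{Monoids}\label{sec:monoids}

Let $(M,\p,1)$ be a monoid and $U$ its group of units. In this subsection and
in Section~\ref{sec:exist}, where no word occurs, we omit the symbol $\p$. We
abbreviate ``ascending chain condition'' to ACC.

A \emph{right congruence} on $M$ is an equivalence relation $\theta$ such that
$a\mathrel\theta b$ implies $am\mathrel\theta bm$ for all $m\in M$. It is
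\emph{$U$-stable} if $a\mathrel\theta b$ also implies $ga\mathrel\theta gb$
for all $g\in U$. The monoid $M$ is
\begin{itemize}
\item \emph{right noetherian} if it has the ACC on right congruences
(see~\cite{MR20});
\item \emph{$U$-noetherian} if it has the ACC on $U$-stable right congruences;
\item a \emph{right chain monoid} if $a\in bM$ or $b\in aM$ for all $a,b\in M$;
\item \emph{right stable} if $a\in maM$ implies $ma\in aM$ (one half of the
stability of~\cite{KW57}).
\end{itemize}
Collapsing a nonempty right ideal to a point defines its \emph{Rees} right
congruence, which grows strictly with the ideal. So right noetherian monoids
have the ACC on right ideals. Commutative monoids and groups are clearly right
stable. Finite monoids are too, by the following version of Fitting's lemma.

\begin{Lemma}\label{lem:stable}
(i) A right noetherian monoid is right stable.
(ii) In a right stable monoid, a product is a unit only if both factors are.
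\end{Lemma}
\begin{proof}
(i) Let $a=maz$. The right ideals $m^kaM$ increase with $k$, and so do the
right congruences $\theta_k:=\{(s,t): m^ks=m^kt\}$. Choose $k$ with
$m^{k+1}aM=m^kaM$ and $\theta_{2k}=\theta_k$. Write $m^{k+1}a=m^kat$, and note
that $a=m^kb$ with $b:=az^k$. Then $m^{2k}(mb)=m^{2k}(bt)$. Hence
$m^k(mb)=m^k(bt)$, that is, $ma=at$.

(ii) If $st=1$, then $t\in stM$, so $1=st\in tM$. Thus $t$ is a unit, and so
is $s$. If $ab$ is a unit, apply this to $s:=a$ and $t:=b(ab)^{-1}$.
\end{proof}

\subsection{Operads}

The set $\T M(n)$ consists of the words $x=x_1\dots x_n$ of length $n\geq1$ on
$M$. Juxtaposition denotes concatenation, and $a\p y$ is the word with letters
$a\p y_j$. The compositions of $\T M$ are
\begin{equation}\label{eq:comp}
x\circ_i y:=x_1\dots x_{i-1}\,(x_i\p y)\,x_{i+1}\dots x_n,
\end{equation}
and $\Sym_n$ acts by permuting letters. This is an operad, and a monoid
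morphism induces an operad morphism letter by letter~\cite{Gir12}. Composing
at all positions gives
\begin{equation}
x\circ[z^1,\dots,z^n]=(x_1\p z^1)\dots(x_n\p z^n),
\end{equation}
which we shorten to $x\circ[z]$. When the $z^i$ are the single letters of a
word $q$, we write $x\p q$.

Unless stated otherwise, we regard $\T M$ as a non-symmetric operad. A
\emph{right congruence} on $\T M$ is an equivalence relation $\equiv$,
relating only words of equal length, such that $x\equiv y$ implies
$x\circ_i z\equiv y\circ_i z$. It is a \emph{congruence} if $x\equiv y$ also
implies $z\circ_i x\equiv z\circ_i y$. By~\eqref{eq:comp}, this amounts to
compatibility with the maps $x\mapsto u\,(m\p x)\,v$, where $m\in M$ and $u,v$
are possibly empty words. A congruence is \emph{symmetric} if it is compatible
with permutations.

We call $\T M$ \emph{right noetherian}, \emph{noetherian}, or
\emph{$\Sym$-noetherian} if it has the ACC on right congruences, congruences,
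or symmetric congruences, respectively. Each property implies the next. Each
is equivalent to the finite generation of the corresponding relations. The
next statement is routine.

\begin{Proposition}\label{prop:pres}
Let $M$ be finitely presented. If $\T M$ is noetherian (resp.\
$\Sym$-noetherian), then each of its non-symmetric (resp.\ symmetric)
quotients is finitely presented.
\end{Proposition}
\begin{proof}
It suffices to give a finite presentation of $\T M$. Take the generators $a$
of $M$ in arity one and the word $\mu:=11$ in arity two. Take the relations of
$M$, together with $a\circ_1\mu=\mu\circ[a,a]$ and
$\mu\circ_1\mu=\mu\circ_2\mu$. They turn any syntax tree into a left comb with
an element of $M$ at each leaf, and such a comb evaluates to the word of these
elements. So these relations are complete. In the symmetric case, add the
commutativity of $\mu$, so that permutations act on combs by permuting the
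elements at the leaves.
\end{proof}

\subsection{Well-quasi-orders}

An infinite sequence $(x_n)$ is \emph{good} for a relation $\preceq$ if
$x_j\preceq x_k$ for some $j<k$, and \emph{bad} otherwise. A
\emph{well-quasi-order} (wqo) is a quasi-order with no bad sequence. By
Ramsey's theorem, a sequence with no bad subsequence has an infinite
subsequence in which $x_j\preceq x_k$ for all $j<k$. We use the following
standard facts. Finite products and disjoint unions of wqos are wqos. In a
wqo, upward closed sets satisfy the ACC, and each is generated by finitely
many elements. Finally, by Higman's lemma~\cite{Hig52}, the words on a wqo are
well-quasi-ordered by declaring $x$ below $y$ when $y$ has a subword
$y_{j_1}\dots y_{j_n}$ with $x_i\preceq y_{j_i}$ for all $i$.

Let $(Q,\preceq)$ be a wqo. Give each $a\in Q$ an ordinal \emph{rank}
$\rho(a)$, so that $a\preceq b$ implies $\rho(a)\leq\rho(b)$. For words
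$x=x_1\dots x_n$ and $y$ on $Q$, write $x\sqsubseteq y$ if $y$ is a
concatenation of nonempty \emph{blocks} $y^1,\dots,y^n$ such that, for all $i$,
\begin{equation}\label{eq:gap}
x_i\preceq(\text{first letter of }y^i)
\quad\text{and}\quad
\text{all letters of $y^i$ have rank at least $\rho(x_i)$}.
\end{equation}
The empty word is comparable only with itself. Merging blocks shows that
$\sqsubseteq$ is transitive.

The next lemma is a variant of the gap theorems of~\cite{Gor89,Kri89}; see
also the priority embedding of~\cite{HSS14}. We prove the form we need by the
minimal bad sequence method of Nash-Williams~\cite{NW63}, restricted to
sequences of nondecreasing rank as in~\cite{Kri89}.

\begin{Lemma}\label{lem:gap}
The relation $\sqsubseteq$ is a wqo.
\end{Lemma}
\begin{proof}
Let $r(x)$ be the least rank of a letter of a nonempty word $x$. Call $x$
\emph{closed} if its last letter has rank $r(x)$. Write $x\sqsubseteq'y$ if
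$x\sqsubseteq s$ for some suffix $s$ of $y$. We first show that every sequence
of closed words is good for $\sqsubseteq'$.

Suppose not. Passing to a subsequence, we find a bad sequence of closed words
along which $r$ is nondecreasing. Construct such a sequence $(w_n)$ by
choosing each $w_n$ as short as possible, subject to $w_0,\dots,w_n$ being the
beginning of such a sequence.

We claim that if $n_0<n_1<\cdots$ and $f_k$ is a closed proper factor of
$w_{n_k}$, then $(f_k)$ is good. Otherwise, after extraction, we may assume
that $r(f_k)$ is nondecreasing. Then $r$ is nondecreasing along
$w_0,\dots,w_{n_0-1},f_0,f_1,\dots$, so this sequence is good by the choice of
$w_{n_0}$. Thus $w_j\sqsubseteq'f_k$ for some $j<n_0$ and some $k$. The last
letter of $w_j$ has rank $r(w_j)\leq r(w_{n_k})$, so the last block can be
extended to the end of $w_{n_k}$. This gives $w_j\sqsubseteq'w_{n_k}$, a
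contradiction that proves the claim.

Since $Q$ is a wqo, only finitely many $w_n$ are single letters. Cut each
other $w_n$ as $p_nq_n$, just after a letter whose rank is least among all
letters but the last. Both factors are closed, and all letters of $q_n$ but
the last have rank at least $r(p_n)$. By the claim and Ramsey's theorem, there
are $j<k$ with $p_j\sqsubseteq'p_k$ and $q_j\sqsubseteq'q_k$. Write $q_k=ts$
with $q_j\sqsubseteq s$. The letters of $t$ have rank at least $r(p_k)$.
Moreover $r(p_k)\geq r(p_j)$, because the last letter of $p_k$ lies in the
last block for $p_j$. So $t$ can be appended to that block, and
$w_j\sqsubseteq'w_k$, a contradiction.

Now apply this result to the disjoint union of $Q$, a copy $\widehat Q$ of
$Q$, and a letter $\#$ of rank $0$. Encode a nonempty word $x$ by the closed
word $\widetilde x:=\widehat{x_1}x_2\dots x_n\#$. If
$\widetilde x\sqsubseteq'\widetilde y$, then the first block starts at the
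first letter of $\widetilde y$ and the last block is $\#$. Hence
$x\sqsubseteq y$.
\end{proof}

\section{Chain conditions for the functor $\T$}\label{sec:chain}

\subsection{Necessary conditions}

\begin{Proposition}\label{prop:reflect}
(i) If $\T M$ is right noetherian, then so is $M$.
(ii) If $\T M$ is $\Sym$-noetherian, then $M$ has the ACC on congruences.
(iii) If $M$ is right stable and $\T M$ is noetherian, then $M$ is
$U$-noetherian.
\end{Proposition}
\begin{proof}
A right congruence (resp.\ congruence) on $M$, applied letter by letter, gives
a right congruence (resp.\ symmetric congruence) on $\T M$. It is recovered in
arity one. This proves (i) and (ii).

For (iii), let $\theta$ be a $U$-stable right congruence. Let $\equiv$ be
equality in arity one and the total relation in each arity at least three. In
arity two, set $(g,a)\equiv(h,c)$ if either $g$ and $h$ are both non-units, or
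$g=h\in U$ and $a\mathrel\theta c$. Compatibility needs to be checked only for
words of length two composed with a single letter $m$. The three compositions
send $(g,a)$ to
\begin{equation}
(g\p m,\,a),\qquad (g,\,a\p m),\qquad (m\p g,\,m\p a).
\end{equation}
By Lemma~\ref{lem:stable}(ii), a non-unit first letter stays a non-unit, and
$m\p g$ is a unit only if $m$ is. Since $\theta$ is a $U$-stable right
congruence, all three maps preserve $\equiv$. Finally, $a\mathrel\theta c$ if
and only if $(1,a)\equiv(1,c)$, so $\theta\mapsto{\equiv}$ is an order
embedding.
\end{proof}

\begin{Proposition}\label{prop:wild}
Suppose that $M$ is not a right chain monoid. Then the lattice of subsets of
$\{1,2,\dots\}$ embeds, as an ordered set, into the right congruences of
$\T M$. If $M$ is right stable, it embeds into the congruences of $\T M$.
\end{Proposition}
\begin{proof}
Choose $a,b$ with $a\notin b\p M$ and $b\notin a\p M$. For $k\geq1$, consider
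the words
\begin{equation}
w_k:=aa(ba)^ka,\qquad t_k:=w_k\circ_1 11=aaa(ba)^ka,\qquad
t'_k:=w_k\circ_3 11\neq t_k.
\end{equation}
Let $I_k$ be the set of words having a factor of the form
$(m\p w_k)\circ[z]$. Here $m=1$ for the first statement, and $m$ ranges over
$M$ for the second. The set $I_k$ is stable under right compositions, and in
the second case under left compositions too. It contains $t_k$ and $t'_k$.

For the allowed values of $m$, neither $m\p a\p M$ nor $m\p b\p M$ contains
both $a$ and $b$. This is clear for $m=1$. In the right stable case,
$a,b\in m\p a\p M$ would give $b\in m\p a\p M\subseteq a\p M$, and the other
ideal is treated symmetrically.

We claim that $t_\ell\in I_k$ forces $k=\ell$. Let $f=(m\p w_k)\circ[z]$ be a
factor of $t_\ell$. By the previous paragraph, the blocks $m\p a\p z^i$ of $f$
all use one letter $\alpha$, and the blocks $m\p b\p z^i$ all use one letter
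$\beta$. Since $f$ starts with $\alpha\alpha$ and $t_\ell$ avoids $bb$, we
have $\alpha=a$. Since $f$ has length at least five and $t_\ell$ avoids
$aaaaa$, we have $\beta=b$. So $f$ starts and ends with $aa$ and has exactly
$k$ maximal runs of $b$. As $aa$ occurs only at the two ends of $t_\ell$, the
word $f$ contains all $\ell$ runs of $b$ in $t_\ell$. Thus $k=\ell$.

For $S\subseteq\{1,2,\dots\}$, let $\equiv_S$ identify any two words of equal
length in $\bigcup_{k\in S}I_k$, and nothing else. This is a right congruence,
and a congruence in the second case. It increases with $S$, and
$t_\ell\equiv_S t'_\ell$ if and only if $\ell\in S$.
\end{proof}

\subsection{Scales}

Let $\kappa$ be a map from $M$ to a well-ordered set. Write $a\preceq b$ if
there is $m\in M$, called a \emph{witness}, such that
\begin{equation}
a\p m=b\qquad\text{and}\qquad
\kappa(c\p m)<\kappa(b)\ \text{ whenever }\kappa(c)<\kappa(a).
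\end{equation}
Witnesses can be multiplied, so $\preceq$ is a quasi-order. We call $\kappa$ a
\emph{scale} if
\begin{enumerate}
\item[(S1)] $\kappa(a)=\kappa(b)$ implies $a\p M=b\p M$ and
$\kappa(a\p m)=\kappa(b\p m)$ for all $m$;
\item[(S2)] $\preceq$ is a wqo.
\end{enumerate}
For words of equal length, write $x\sim y$ if $\kappa(x_i)=\kappa(y_i)$ for
all $i$. Write $x<y$ if $(\kappa(x_i))_i$ is lexicographically smaller than
$(\kappa(y_i))_i$. This well-orders the $\sim$-classes of each length. By
(S1), $x\sim y$ implies $x\circ[z]\sim y\circ[z]$.

When the principal right ideals of $M$ are well-ordered by reverse inclusion,
we denote by $\rho(a)$ the ordinal position of $a\p M$. Thus
\begin{equation}\label{eq:rank}
\rho(a)\leq\rho(b)\iff b\in a\p M.
\end{equation}
This applies to any right chain monoid with a scale, because a strictly
increasing sequence of principal right ideals would contradict (S2). Since
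$a\preceq b$ implies $\rho(a)\leq\rho(b)$, Lemma~\ref{lem:gap} then provides a
wqo $\sqsubseteq$ on the words on $M$.

\begin{Lemma}\label{lem:lead}
Let $M$ be a right chain monoid with a scale, and let $x\sqsubseteq y$ be
nonempty words. There are words $z^i$ such that $y=x\circ[z]$ and
$x'\circ[z]<y$ for all $x'<x$.
\end{Lemma}
\begin{proof}
By~\eqref{eq:gap} and~\eqref{eq:rank}, each block can be written
$y^i=x_i\p z^i$, where the first letter of $z^i$ is a witness. Let $x'<x$, and
let $j$ be the first index with $\kappa(x'_j)\neq\kappa(x_j)$. For $i<j$, we
have $x'_i\p z^i\sim y^i$ by (S1). The first letter of $x'_j\p z^j$ has a
smaller value of $\kappa$ than that of $y^j$, by the definition of a witness.
\end{proof}

\subsection{Existence of a scale}\label{sec:exist}

\begin{Proposition}\label{prop:scale}
Let $M$ be a right stable, $U$-noetherian, right chain monoid. Then $M$ has a
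scale $\kappa$ such that $\kappa(a)=\kappa(b)$ if and only if $aM=bM$.
Moreover, $\kappa(ga)=\kappa(a)$ for $g\in U$.
\end{Proposition}
\begin{proof}
For all $m$ and $a$, either $ma\in aM$ or $a\in maM$. By right stability,
$ma\in aM$ in both cases. In particular $gaM=aM$ for $g\in U$. The Rees right
congruences are therefore $U$-stable, so $M$ has the ACC on right ideals.
Hence $\rho$ is defined, and its image is an ordinal $\Lambda$. If $b=az$,
then $bm=a(zm)\in amM$. Thus
\begin{equation}\label{eq:mono}
\rho(a)\leq\rho(b)\implies\rho(am)\leq\rho(bm).
\end{equation}
So equality of ranks is a right congruence $\mathcal R$. Every right
congruence containing $\mathcal R$ is $U$-stable, and these right congruences
therefore satisfy the ACC.

Call an interval $B\subseteq\Lambda$ \emph{strict} if
$\rho(cm)<\rho(am)$ whenever $\rho(c)<\rho(a)$ and
$\rho(c),\rho(a),\rho(am)\in B$. We prove by induction on $\lambda\leq\Lambda$
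that $[0,\lambda)$ is a finite disjoint union of strict intervals. Singletons
are strict, so only the case of a nonzero limit ordinal $\lambda$ needs an
argument. Set
\begin{equation}
a\approx c\quad\text{if}\quad\rho(a)=\rho(c),\ \text{ or }\
\rho(am)=\rho(cm)<\lambda\ \text{ for some }m\in M.
\end{equation}
By~\eqref{eq:mono}, an equality $\rho(am)=\rho(cm)$ persists when $m$ is
replaced by an element of $mM$.

The relation $\approx$ is transitive. Indeed, suppose that $a\approx c$
through $m$ and $c\approx d$ through $m'$. By symmetry, we may assume that
$m'\in mM$, and then $\rho(am')=\rho(cm')=\rho(dm')<\lambda$. The cases
involving equal ranks follow from~\eqref{eq:mono}. It is also a right
congruence. Indeed, let $a\approx c$ through $m$, and let $n\in M$. Either
$n\in mM$ and $\rho(an)=\rho(cn)$, or $m=nz$ and $an\approx cn$ through $z$.

By the ACC, $\approx$ is generated as a right congruence by $\mathcal R$ and
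finitely many pairs $(a_i,c_i)$, where $\rho(a_im_i)=\rho(c_im_i)<\lambda$ for
some $m_i$. Choose $\beta<\lambda$ bounding these ranks. For $n\in M$, either
$n\in m_iM$ and $\rho(a_in)=\rho(c_in)$, or $m_i\in nM$ and both ranks are at
most $\beta$. Now $\approx$ is the equivalence relation generated by
$\mathcal R$ and the pairs $(a_in,c_in)$. So two related elements have the
same rank, or both have rank at most $\beta$. Together with~\eqref{eq:mono},
this shows that the interval $(\beta,\lambda)$ is strict. The induction
hypothesis applies to $\beta+1<\lambda$, which completes the induction.

Write $\Lambda=B_1\sqcup\dots\sqcup B_s$, with strict intervals listed in
increasing order. For $\rho(a)\in B_i$, set $\kappa(a):=(s-i,\rho(a))$, and
order these pairs lexicographically. The order of the intervals is thus
reversed, while the order inside each one is kept. Condition (S1) follows
from~\eqref{eq:mono}.

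For (S2), let $\rho(a)\leq\rho(b)$ both lie in $B_i$, and write $b=am$. We
check that $m$ is a witness. Let $\kappa(c)<\kappa(a)$. If $\rho(c)$ lies in a
later interval, then so does $\rho(cm)\geq\rho(c)$. Otherwise
$\rho(c)<\rho(a)$ lie in $B_i$, and strictness gives
$\rho(c)\leq\rho(cm)<\rho(b)$. In both cases $\kappa(cm)<\kappa(b)$, so
$a\preceq b$. Since there are finitely many intervals and each is
well-ordered, $\preceq$ is a wqo.
\end{proof}

\subsection{Sufficient conditions}

Let $M$ and $\kappa$ be as in Proposition~\ref{prop:scale}. Given a right
congruence $\equiv$ on $\T M$ and possibly empty words $u$ and $v$, define
\begin{align}
L_\equiv&:=\{x:\ x\equiv x'\text{ for some }x'<x\},\\
E_\equiv(u,v)&:=\{(a,c)\in M^2:\ \kappa(a)=\kappa(c)\text{ and }
uav\equiv ucv'\text{ for some }v'\sim v\}.
\end{align}
Both increase with $\equiv$. The first plays the role of an initial ideal. The
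second records what happens at the first letter where two words of the same
$\sim$-class differ.

\begin{Lemma}\label{lem:invariants}
\begin{enumerate}
\item[(i)] The set $L_\equiv$ is upward closed for $\sqsubseteq$.
\item[(ii)] Each $E_\equiv(u,v)$ is a right congruence on $M$. It is
$U$-stable if $\equiv$ is a congruence.
\item[(iii)] If $u\sqsubseteq\bar u$ and $v\sqsubseteq\bar v$, then
$E_\equiv(u,v)\subseteq E_\equiv(\bar u,\bar v)$.
\item[(iv)] If $\equiv$ is contained in $\equiv'$, and both have the same set
$L$ and the same relations $E(u,v)$, then they are equal.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:lead}. For the rest, write
$E:=E_\equiv$. Suppose that $\bar u=u\circ[z]$ and $\bar v=v\circ[w]$.
Composing $uav\equiv ucv'$ with $[z,1,w]$ gives
$\bar ua\bar v\equiv\bar uc\,(v'\circ[w])$, and $v'\sim v$ implies
$v'\circ[w]\sim\bar v$. Hence $E(u,v)\subseteq E(\bar u,\bar v)$, which proves
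(iii). By (S1), $\bar u\sim u$ implies $\bar u=u\p q$ for some word $q$, and
conversely $u=\bar u\p q'$ for some word $q'$. So the same inclusion shows
that
\begin{equation}\label{eq:class}
E(u,v)\text{ depends only on the $\sim$-classes of $u$ and $v$.}
\end{equation}

(ii) Reflexivity is clear. Let $(a,c)\in E(u,v)$, with $uav\equiv ucv'$ and
$v'\sim v$. Then $(c,a)\in E(u,v')=E(u,v)$, which gives symmetry. If also
$(c,d)\in E(u,v)=E(u,v')$, then $ucv'\equiv udv''$ with $v''\sim v$, which
gives transitivity. Composing with a letter $m$ at the position of $a$ shows
that $(a\p m,c\p m)\in E(u,v)$. Finally, let $\equiv$ be a congruence and
$g\in U$. Left composition with $g$ gives
$(g\p a,g\p c)\in E(g\p u,g\p v)$. This relation equals $E(u,v)$
by~\eqref{eq:class}, since $g\p u\sim u$ and $g\p v\sim v$.

(iv) Let $x\equiv'y$. To prove that $x\equiv y$, we may replace each word by a
$<$-minimal word of its $\equiv$-class. Then neither lies in
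$L_\equiv=L_{\equiv'}$, so $x\sim y$. Among the words $x'\equiv x$ with
$x'\sim x$, choose one having the longest common prefix with $y$. Suppose that
$x'\neq y$, and write $x'=uav$ and $y=ucv'$ with $a\neq c$. Then
$(a,c)\in E_{\equiv'}(u,v)=E_\equiv(u,v)$. So $x'\equiv ucv''$ for some
$v''\sim v$, which contradicts the choice of $x'$.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $M$ be a monoid.
\begin{enumerate}
\item[(i)] The operad $\T M$ is right noetherian if and only if $M$ is a right
noetherian right chain monoid.
\item[(ii)] If $M$ is right stable, then $\T M$ is noetherian if and only if
$M$ is a $U$-noetherian right chain monoid.
\end{enumerate}
\end{Theorem}
\begin{proof}
The conditions are necessary by Propositions~\ref{prop:reflect}
and~\ref{prop:wild}. Conversely, assume them. In case (i), $M$ is
$U$-noetherian, and right stable by Lemma~\ref{lem:stable}. So
Proposition~\ref{prop:scale} and Lemma~\ref{lem:invariants} apply in both
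cases.

Suppose that ${\equiv_0}\subsetneq{\equiv_1}\subsetneq\cdots$ is an infinite
chain of right congruences in case (i), or of congruences in case (ii). Denote
their invariants by $L_k$ and $E_k$. The sets $L_k$ are upward closed in a
wqo, so they stabilize. By Lemma~\ref{lem:invariants}(iv), for each large $k$
there are words $u_k$ and $v_k$ with
$E_k(u_k,v_k)\subsetneq E_{k+1}(u_k,v_k)$. By Lemma~\ref{lem:gap}, there are
indices $k_1<k_2<\cdots$ along which both $u_k$ and $v_k$ increase for
$\sqsubseteq$. Lemma~\ref{lem:invariants}(iii) gives, for all $j$,
\begin{equation}
E_{k_j}(u_{k_j},v_{k_j})\subsetneq E_{k_j+1}(u_{k_j},v_{k_j})
\subseteq E_{k_{j+1}}(u_{k_{j+1}},v_{k_{j+1}}).
\end{equation}
This is an infinite strictly increasing chain of right congruences on $M$,
which are $U$-stable in case (ii). It contradicts the hypothesis on $M$.
\end{proof}

\section{Some operads covered by the theorem}\label{sec:examples}

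We now specialize to the usual classes of monoids. As in~\cite{Gir12}, $\N$ is
the additive monoid and $\N_\ell$ is the cyclic group of order $\ell$.
Table~\ref{tab:examples} lists some consequences of
Theorem~\ref{thm:classes} below. The pair $\N^2\subset\Z^2$ shows that
noetherianity does not pass to suboperads.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c}
Monoid $M$ & $\T M$ noetherian & $\T M$ $\Sym$-noetherian\\ \hline
$\N$, \ $\N_\ell$, \ $\Z^d$, \ $(\{0,1\},\times)$ & yes & yes\\
$\N^d$, $d\geq2$ & no & yes\\
$(\N,\times)$ & no & no\\
$\{1,a,b\}$, with $x\p y=y$ on $\{a,b\}$ & yes & yes\\
$\{1,a,b\}$, with $x\p y=x$ on $\{a,b\}$ & no & yes
\end{tabular}
\caption{Chain conditions for some operads $\T M$.}
\label{tab:examples}
\end{table}

\subsection{Linear quotients and Hilbert series}

Let $\K$ be a field and $\K\T M$ the linearization of $\T M$. The span of the
differences $x-y$ with $x\equiv y$ determines the congruence $\equiv$. So the
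ACC on ideals of $\K\T M$ implies the ACC on congruences of $\T M$. By the
Hilbert series of an operad $\mathcal P$, symmetric or not, we mean
$\sum_{n\geq1}\dim\mathcal P(n)\,t^n$.

An injective scale is just a well-order on $M$ satisfying (S2).

\begin{Proposition}\label{prop:injective}
Finite monoids, finitely generated commutative monoids, and
polycyclic-by-finite groups have injective scales.
\end{Proposition}
\begin{proof}
On a finite monoid, any total order works. On $\N^d$ with the lexicographic
order, $\preceq$ is the componentwise order, which is a wqo.

Let $\pi:N\to M$ be a surjective morphism, where $N$ has an injective scale.
Order $M$ by comparing least preimages $\tilde a$. Let $m$ be a witness for
$\tilde a\preceq\tilde b$. If $c<a$, then $c\p\pi(m)$ has the preimage
$\tilde c\p m<\tilde b$. So $\pi(m)$ is a witness for $a\preceq b$, and $M$
has an injective scale. This covers finitely generated commutative monoids,
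and in particular cyclic groups.

It remains to treat a group $G$ with a normal subgroup $N$ such that $N$ and
$G/N$ have injective scales. Choose a section $t:G/N\to G$, and order the
elements $n\p t(q)$ by comparing first $q$ and then $n$. Suppose that
$q\preceq q'$, and that $n\preceq n'$ with witness $m$. Right multiplication
by $t(q)^{-1}\p m\p t(q')$ sends $n''\p t(q)$ to $(n''\p m)\p t(q')$. It acts
on $G/N$ by $q^{-1}\p q'$, the only possible witness for $q\preceq q'$. So it
is a witness for $n\p t(q)\preceq n'\p t(q')$, and (S2) holds for $G$.
\end{proof}

For finite monoids and finitely generated commutative monoids, the ACC in
part~(ii) below is known in substance~\cite{Coh67,AH07,SS17}. We include it
for comparison with part (i).

\begin{Theorem}\label{thm:linear}
Let $M$ be a monoid with an injective scale.
\begin{enumerate}
\item[(i)] If $M$ is a right chain monoid, then the non-symmetric operad
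$\K\T M$ has the ACC on right ideals, hence on ideals.
\item[(ii)] The symmetric operad $\K\T M$ has the ACC on ideals.
\end{enumerate}
In both cases, every quotient operad that is finite-dimensional in arity one
is finite-dimensional in each arity and has a rational Hilbert series.
\end{Theorem}
\begin{proof}
The relation $<$ is a well-order on the words of each length. For a right
ideal $I$, let $\lead(I)$ be the set of largest words of the nonzero elements
of the spaces $I(n)$. By induction along $<$, the words outside $\lead(I)$
form a basis of the quotient, and nested right ideals with the same set
$\lead(I)$ are equal.

In case (i), $\lead(I)$ is upward closed for $\sqsubseteq$, by
Lemma~\ref{lem:lead}. In case (ii), it is upward closed for Higman's order on
words over $(M,\preceq)$. Indeed, let
$y=u^0(x_1\p m_1)u^1\dots(x_n\p m_n)u^n$, where the $m_i$ are witnesses and
the $u^i$ are possibly empty words. The map
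\begin{equation}
x'\mapsto u^0(x'_1\p m_1)u^1\dots(x'_n\p m_n)u^n
\end{equation}
is a composite of compositions and of a permutation, so it preserves $I$. It
sends $x$ to $y$, and each $x'<x$ to a word smaller than $y$. The ACC follows
in both cases.

Now let $I$ be an ideal whose quotient is finite-dimensional in arity one. The
set $A$ of letters outside $\lead(I)$ is finite. Since $I$ is stable under
concatenation with words, every word containing a letter of $\lead(I)$ lies in
$\lead(I)$. So the basis of the quotient consists of the nonempty words on $A$
lying above none of finitely many generators of $\lead(I)$. For one generator
$x$, put $X_i:=\{a\in A:x_i\preceq a\}$ and $Y_i:=A\cap(x_i\p M)$. The words
on $A$ above $x$ form the language
\begin{equation}
X_1Y_1^*\cdots X_nY_n^*\quad\text{in case (i)},\qquad
A^*X_1A^*\cdots X_nA^*\quad\text{in case (ii)}.
\end{equation}
The basis is therefore a regular language, and its generating series is
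rational.
\end{proof}

\subsection{Commutative monoids, finite monoids, and groups}

\begin{Theorem}\label{thm:classes}
\begin{enumerate}
\item[(i)] If $M$ is commutative, then $\T M$ is $\Sym$-noetherian if and only
if $M$ is finitely generated. It is noetherian if and only if, in addition,
divisibility in $M$ is a total preorder.
\item[(ii)] If $M$ is finite, then $\T M$ is $\Sym$-noetherian. It is
noetherian if and only if $M$ is a right chain monoid.
\item[(iii)] If $M$ is a group, then $\T M$ is noetherian if and only if it is
$\Sym$-noetherian, if and only if $M$ has the ACC on normal subgroups.
\end{enumerate}
\end{Theorem}
\begin{proof}
All these monoids are right stable. In a commutative monoid or a group, the
$U$-stable right congruences are exactly the congruences. A commutative monoid
has the ACC on congruences if and only if it is finitely generated, by the
theorems of R\'edei~\cite{Red65} and Budach~\cite{Bud64}
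(see~\cite[Chapter~5]{Gil84}). A group is a right chain monoid, and its
congruences correspond to its normal subgroups. The statements now follow from
Theorem~\ref{thm:main}(ii), Proposition~\ref{prop:reflect}(ii),
Proposition~\ref{prop:injective}, and Theorem~\ref{thm:linear}(ii).
\end{proof}

For finite monoids, the alternative can be read on Hilbert series.

\begin{Theorem}\label{thm:dichotomy}
Let $M$ be a finite monoid. If $M$ is a right chain monoid, then every
quotient of $\T M$ is finitely presented and has a rational Hilbert series.
Otherwise, the quotients of $\T M$ have continuum many distinct Hilbert
series. In particular, some of them are not finitely presented and have a
transcendental series.
\end{Theorem}
\begin{proof}
The first statement follows from Theorems~\ref{thm:classes}
and~\ref{thm:linear} and Proposition~\ref{prop:pres}. For the second, use the
congruences $\equiv_S$ from the proof of Proposition~\ref{prop:wild}. Let
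$S\neq S'$, and let $k$ be the least element of their symmetric difference,
say $k\in S$. For $j>k$, the words of $I_j$ have length at least $2k+5$. So in
arity $2k+4$, the congruence $\equiv_{S'}$ is contained in $\equiv_S$. The
inclusion is strict because of the pair $(t_k,t'_k)$, so the two quotients
have different cardinalities in that arity. Finally, there are only countably
many finite presentations, and countably many algebraic series with integer
coefficients.
\end{proof}

\subsection{The additive monoid and integer compositions}

The monoid $\N$ is a finitely presented right chain monoid with an injective
scale. So \emph{every quotient of $\T\N$ or of $\K\T\N$, symmetric or not, is
finitely presented}, and its Hilbert series is rational if its component of
arity one is finite (resp.\ finite-dimensional). The linear statement follows
from Theorem~\ref{thm:linear} and the presentation in the proof of
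Proposition~\ref{prop:pres}.

By that presentation, the algebras over the non-symmetric operad $\K\T\N$ are
the associative algebras with an endomorphism. For these algebras, any set of
multilinear identities that keep the variables in a fixed order thus follows
from a finite subset. With two commuting endomorphisms, this fails by
Proposition~\ref{prop:wild}.

The method also applies to the operads $\Comp$ and $\SComp$ of compositions
and segmented compositions~\cite{Gir12}. They consist of the words starting
with $0$ in $\T\N_2$ and in $\T\N_3$, respectively.

\begin{Proposition}
The operads $\K\Comp$ and $\K\SComp$ have the ACC on right ideals, and all
their quotients have rational Hilbert series.
\end{Proposition}
\begin{proof}
Apply Lemma~\ref{lem:gap} to $\N_\ell$, ordered by equality and with constant
rank. If $x\sqsubseteq y$, then $y=x\circ[z]$, where each $z^i$ starts with
$0$ and so belongs to the operad. Composition with $[z]$ keeps each letter at
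the head of its block, so it is strictly increasing for the lexicographic
order. The proof of Theorem~\ref{thm:linear}(i) now applies to the words
starting with $0$.
\end{proof}

\subsection{Remaining cases}

Theorem~\ref{thm:main}(i) has no hypothesis on $M$, but two related questions
are only partly answered here. We do not characterize the noetherian operads
$\T M$ when $M$ is not right stable. We also do not know whether $\T M$ is
$\Sym$-noetherian for every right noetherian monoid $M$. We have proved this
when $M$ is a right chain monoid or has an injective scale.

\begin{thebibliography}{99}\small

\bibitem{AH07} M.~Aschenbrenner and C.~J. Hillar.
Finite generation of symmetric ideals.
\emph{Trans. Amer. Math. Soc.} 359 (2007).

\bibitem{Bud64} L.~Budach.
Struktur Noetherscher kommutativer Halbgruppen.
\emph{Monatsb. Deutsch. Akad. Wiss. Berlin} 6 (1964).

\bibitem{Ceb20} A.~Cebrian.
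Plethysms and operads. arXiv:2008.09798.

\bibitem{Coh67} D.~E. Cohen.
On the laws of a metabelian variety. \emph{J. Algebra} 5 (1967).

\bibitem{Dot19} V.~Dotsenko.
Word operads and admissible orderings. arXiv:1907.03992.

\bibitem{Gil84} R.~Gilmer.
\emph{Commutative semigroup rings}. University of Chicago Press, 1984.

\bibitem{Gir12} S.~Giraudo.
Constructing combinatorial operads from monoids.
\emph{DMTCS Proc.} AR (FPSAC 2012), 229--240. arXiv:1208.0920.

\bibitem{Gir15} S.~Giraudo.
Combinatorial operads from monoids.
\emph{J. Algebraic Combin.} 41 (2015). arXiv:1306.6938.

\bibitem{Gor89} L.~Gordeev.
Generalizations of the one-dimensional version of the Kruskal--Friedman
theorems. \emph{J. Symbolic Logic} 54 (1989).

\bibitem{HSS14} C.~Haase, S.~Schmitz, and Ph.~Schnoebelen.
The power of priority channel systems. arXiv:1301.5500.

\bibitem{Hig52} G.~Higman.
Ordering by divisibility in abstract algebras.
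\emph{Proc. London Math. Soc.} (3) 2 (1952).

\bibitem{KW57} R.~J. Koch and A.~D. Wallace.
Stability in semigroups. \emph{Duke Math. J.} 24 (1957).

\bibitem{Kri89} I.~K\v{r}\'i\v{z}.
Well-quasiordering finite trees with gap-condition. Proof of Harvey Friedman's
conjecture. \emph{Ann. of Math.} 130 (1989).

\bibitem{Kun05} M.~Kunc.
Regular solutions of language inequalities and well quasi-orders.
\emph{Theoret. Comput. Sci.} 348 (2005).

\bibitem{MR20} C.~Miller and N.~Ru\v{s}kuc.
Right noetherian semigroups. \emph{Internat. J. Algebra Comput.} 30 (2020).

\bibitem{NW63} C.~St.~J.~A. Nash-Williams.
On well-quasi-ordering finite trees.
\emph{Proc. Cambridge Philos. Soc.} 59 (1963).

\bibitem{QXZZ20} Z.~Qi, Y.~Xu, J.~J. Zhang, and X.~Zhao.
Growth of nonsymmetric operads. arXiv:2010.12172.

\bibitem{Red65} L.~R\'edei.
\emph{The theory of finitely generated commutative semigroups}.
Pergamon Press, 1965.

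\bibitem{SS17} S.~V. Sam and A.~Snowden.
Gr\"obner methods for representations of combinatorial categories.
\emph{J. Amer. Math. Soc.} 30 (2017). arXiv:1409.1670.

\bibitem{SS19} S.~V. Sam and A.~Snowden.
Representations of categories of $G$-maps.
\emph{J. Reine Angew. Math.} 750 (2019). arXiv:1410.6054.

\end{thebibliography}

\end{document}
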